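\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title{Acyclic chromatic index of planar graphs\\ with moderately large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge coloring is acyclic if it is proper and no cycle uses only two colors. The fewest colors in such a coloring of $G$ is the acyclic chromatic index $\chi'_a(G)$, which is conjectured to be at most $\Delta(G)+2$. For planar graphs the best previous bounds were $\Delta(G)+5$ and $\max\{\Delta(G),4.2\cdot 10^{14}\}$. We prove that every planar graph satisfies $\chi'_a(G)\le\max\{\Delta(G)+2,54\}$ and $\chi'_a(G)\le\max\{\Delta(G),360\}$. Thus the conjecture holds for planar graphs with $\Delta(G)\ge 52$, and $\chi'_a(G)=\Delta(G)$ when $\Delta(G)\ge 360$.

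\medskip\noindent
{\bf Keywords:} Acyclic edge coloring; Acyclic chromatic index; Planar graph; Discharging
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A proper edge coloring is \emph{acyclic} if it has no bichromatic cycle, and the \emph{acyclic chromatic index} $\chi'_a(G)$ is the smallest number of colors for which $G$ has such a coloring. Trivially $\chi'_a(G)$ is at least the maximum degree $\Delta(G)$. The Acyclic Edge Coloring Conjecture of Fiam\v{c}\'{\i}k \cite{F} and of Alon, Sudakov and Zaks \cite{ASZ} says that two more colors always suffice.

\begin{conjecture}\label{AECC}
Every graph $G$ satisfies $\chi'_a(G)\le\Delta(G)+2$.
\end{conjecture}

For general graphs, the first linear bound is due to Alon, McDiarmid and Reed \cite{AMR}. Esperet and Parreau \cite{EP} obtained $4\Delta(G)-4$, and Kirousis, Livieratos and Singh \cite{KLS} recently obtained $\lceil 3.142(\Delta(G)-1)\rceil+1$.

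For planar graphs, the bound $\Delta(G)+12$ of Basavaraju et al.\ \cite{BCCHM} was lowered to $\Delta(G)+10$ by Guan, Hou and Yang \cite{GHY}, to $\Delta(G)+7$ by Wang, Shu and Wang \cite{WSW}, to $\Delta(G)+6$ by Wang and Zhang \cite{WZ}, and to $\Delta(G)+5$ by Shu and Lin \cite{SL}. Cohen, Havet and M\"uller \cite{CHM} conjectured that $\Delta(G)$ colors suffice for planar graphs of large maximum degree. Cranston \cite{C} confirmed this by proving $\chi'_a(G)\le\max\{\Delta(G),4.2\cdot10^{14}\}$.

Our result is the following.

\begin{theorem}\label{main}
Every planar graph $G$ satisfies
\[
\chi'_a(G)\le\max\{\Delta(G)+2,\ 54\}\qquad\text{and}\qquad \chi'_a(G)\le\max\{\Delta(G),\ 360\}.
\]
\end{theorem}

The first inequality improves the bounds of \cite{WZ} and \cite{SL} for every $\Delta(G)\ge50$, and it proves Conjecture~\ref{AECC} for planar graphs with $\Delta(G)\ge52$. The second gives the exact value for $\Delta(G)\ge 360$. We do not settle the conjecture for all planar graphs. The range $5\le\Delta(G)\le51$ remains open, and for $\Delta(G)\le49$ the theorem does not improve on \cite{SL}.

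The proof is self-contained, but it builds on earlier ideas. Discharging after removing the $2$-vertices follows \cite{WZ}. Lemma~\ref{two} is known, and the first part of Lemma~\ref{rung2} is close to the lemmas on $3$-vertices in \cite{WZ14}. Cranston \cite{C} recolors threads at a common end, and he bounds the number of small vertices having a given vertex as their only big neighbor. Lemmas~\ref{thread} and~\ref{loose} pursue these two ideas with much smaller constants. Breaking a bichromatic path by exchanging two colors at a vertex, as in Lemma~\ref{rung0}, is also a known device; see for example \cite{ABK}.

\section{Preliminary}

Fix integers $c$ and $\kappa$ such that
\[
\text{either}\quad c=2 \text{ and } \kappa\ge54,\qquad\text{or}\quad c=0\text{ and }\kappa\ge360 .
\]
We must show that every planar graph of maximum degree at most $\kappa-c$ has an acyclic edge coloring with $\kappa$ colors. From now on, $G$ is a counterexample with $|V(G)|+|E(G)|$ minimum.

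A \emph{coloring} means an acyclic edge coloring of a subgraph of $G$ with colors from $\{1,\dots,\kappa\}$. A vertex \emph{sees} the colors on its incident edges and \emph{misses} the others. We write $\U(x)$ and $M(x)$ for the sets of colors that $x$ sees and misses. Always $|M(x)|\ge c$, and $|M(x)|\ge c+1$ if some edge at $x$ is uncolored. The neighborhood of $x$ in $G$ is $N(x)$. A $k$-vertex has degree $k$, and a $k^+$-face has length at least $k$.

An \emph{$(\alpha,\beta)$-path} is a path whose edges are colored $\alpha$ and $\beta$ alternately. Let $p\ne u$, $\alpha\in M(p)$, $\beta\in M(u)$ and $\alpha\neq\beta$. The pairs $(p,\alpha)$ and $(u,\beta)$ are \emph{linked} if an $(\alpha,\beta)$-path joins $p$ to $u$. In that case $p$ sees $\beta$ and $u$ sees $\alpha$. The next two facts are standard (compare \cite{BCCHM}) and follow at once from the definitions.

\begin{fact}
The edges colored $\alpha$ or $\beta$ form vertex-disjoint paths, and a vertex missing one of these colors is not internal to any of them. In particular, given $p$, $\alpha$ and $\beta$, the pair $(p,\alpha)$ is linked to $(u,\beta)$ for at most one $u$.
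\end{fact}

\begin{fact}
Suppose that no edge at $v$ is colored. Giving edges $vu_i$ distinct colors $\alpha_i\in M(u_i)$ yields a coloring if and only if no two of the pairs $(u_i,\alpha_i)$ are linked.
\end{fact}

\section{Structural lemmas}

\begin{lemma}\label{two}
The graph $G$ is $2$-connected. If $c=2$, then every $2$-vertex lies in a triangle.
\end{lemma}
\begin{proof}
Clearly $G$ is connected and has at least three vertices. If $G$ is the union of two smaller graphs sharing one vertex, color both, and permute the colors of one so that they use disjoint sets at that vertex. This colors $G$.

Let $c=2$, and let $v$ be a $2$-vertex with nonadjacent neighbors $p,q$. By minimality we can color $G-v+pq$. Remove $pq$, give its color $\alpha$ to $vp$, and give $vq$ a color that was already missing at $q$. Since $q$ now misses $\alpha$, this colors $G$.
\end{proof}

Fix a maximal independent set of $2$-vertices of $G$. Its members are \emph{threads}, and the two neighbors of a thread are its \emph{ends}. An edge not incident with a thread is a \emph{frame edge}. Let $H$ be the simple planar graph obtained by deleting each thread and joining its ends if they are not already adjacent. We write $d(x)$ for the degree of $x$ in $H$. There are at most $d(x)$ frame edges at $x$, with equality when $c=2$. The threads at $x$ have at most $d(x)$ different other ends.

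A vertex $x$ of $H$ is \emph{big} if $d(x)\ge24$ or $x$ is an end of a thread. Every other vertex $x$ of $H$ has the same neighbors in $G$ and in $H$, and $3\le d(x)\le23$. Such a vertex is \emph{small} if $d(x)\le5$, and \emph{medium} otherwise.

A vertex $x$ of $H$ is \emph{major} if it is big or $d(x)\ge12$. So every vertex of degree at least $12$ in $G$ is major, and every vertex of degree at least $24$ in $G$ is big. Let $s(x)$ be the number of major neighbors of $x$ in $H$. A big vertex $u$ is \emph{poor} if $d(u)\le23$ and $s(u)\le5$. Every poor vertex is an end of a thread.

\subsection{Local structure on the $2$-vertices}

Let $x$ be a colored thread with end $u$. Relative to $u$, its \emph{near color} is the color of $ux$, and its \emph{far color} $f(x)$ is the color of its other edge. Let $v$ be an uncolored thread with ends $u,q$. A color $\beta\in M(q)$ is \emph{usable} for $v$ if, after changing some near colors at $u$, the coloring extends to both edges of $v$ with $vq$ colored $\beta$.

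\begin{lemma}\label{thread}
Let $v$ be a thread with ends $u,q$, where $u$ is poor, and put $k=d(u)$. Consider a coloring of $G-v$, or of $G-v-v'$ for another thread $v'$. Let $B\subseteq M(q)$ consist of $c+1$ colors, none usable for $v$. Then there is a set $A$ of colors, none on a frame edge at $u$, such that:
\begin{enumerate}[label=(\alph*)]
\item $|A|\ge\kappa-k-2$ if $c=2$, and $|A|\ge\kappa-4k$ if $c=0$;
\item for all $\alpha\in A$ and $\beta\in B$, there is an $(\alpha,\beta)$-path from $q$ to $u$ whose last edge is a frame edge colored $\beta$.
\end{enumerate}
In particular, each color of $B$ is on a frame edge from $u$ to a major vertex other than $q$.
\end{lemma}
\begin{proof}
To \emph{move} a thread $x$ at $u$ to $\alpha\in M(u)$ is to recolor $ux$ with $\alpha$. This yields a coloring unless $\alpha=f(x)$ or the maximal $(\alpha,f(x))$-path starting at $u$ ends at $x$. In the latter case, the first edge of that path is a frame edge or leads to a thread with far color $\alpha$.

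Call $x$ \emph{hard} if $f(x)$ is on a frame edge at $u$, and \emph{soft} otherwise. A soft thread $x$ can be moved to any color of $M(u)$, except possibly $f(x)$ and the far color of the thread with near color $f(x)$. A hard thread $x$ \emph{refuses} $\alpha$ if some $(\alpha,f(x))$-path from $x$ to $u$ starts and ends with the color $f(x)$. Such a path contains no edge from $u$ to a thread, so refusal does not depend on the near colors. A hard thread can be moved to any color of $M(u)$ that it does not refuse. After $vq$ receives a color $\beta\in B$, the same remarks apply to coloring $uv$, with $f(v)=\beta$. To \emph{release} a color is to make it missing at $u$ by a sequence of moves.

\medskip\noindent{\bf Case 1.} $c=2$.

Here $|M(u)|\ge3$, so every soft thread can be moved. Start with the set $A$ consisting of $M(u)$ and the near colors of the soft threads. Repeatedly add the near color of a hard thread that does not refuse some color already in $A$, for as long as possible. By induction, each $\alpha\in A$ can be released by moving only threads whose near colors entered $A$ no later than $\alpha$. No color of $B$ is usable, so for each choice of $f(v)\in B$ the thread $v$ is hard and refuses every color of $A$. This gives (b).

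Let $j$ be the number of colored threads at $u$ whose near color is not in $A$, so that $|A|=\kappa-k-j$. These threads are hard and refuse every color of $A$. For $\alpha\in M(u)$ and any color $\gamma$, the maximal $(\alpha,\gamma)$-path starting at $u$ has only one other end. Hence the $j$ far colors and the three colors of $B$ are distinct, and they lie on $j+3$ frame edges $uy$. Therefore $j+3\le k$ and $|A|\ge\kappa-2k+3\ge11$. Each of these vertices $y$ sees every color of $A$ as well as the color of $uy$, so it is major. Thus $j+3\le s(u)\le5$, which gives (a).

\medskip\noindent{\bf Case 2.} $c=0$.

Fix $z\in M(u)$. Let $A$ consist of $M(u)$ and the near colors of the threads that can be moved to $z$. At most $k$ threads at $u$ have far color $z$. Any other thread that cannot be moved to $z$ ends a maximal $(z,\gamma)$-path from $u$, where $\gamma$ is the color of a frame edge at $u$ or the near color of a thread with far color $z$. There are at most $2k$ such colors $\gamma$. This gives (a).

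Let $B=\{\beta\}$, and suppose that $v$ is soft when $f(v)=\beta$. Choose $\alpha\in A$ different from $\beta$ and from the far color of the thread with near color $\beta$, if there is one. Release $\alpha$ by at most one move. The moved thread had near color $\alpha$, so its far color is not $\alpha$. Hence $uv$ can be colored $\alpha$, a contradiction. So $v$ is hard and refuses every color of $A$, which gives (b).

\medskip
In both cases, the $\beta$-edge at $u$ leads to a vertex other than $q$ that sees every color of $A$. This vertex is major.
\end{proof}

\begin{lemma}\label{partners}
Suppose that $q$ is joined by threads to exactly $n\ge1$ poor vertices, and let $u$ be one of them. Then $s(u)\ge n+c+1$. Moreover, $d(q)\ge\kappa-d(u)-1$ if $c=2$, and $d(q)\ge134$ if $c=0$.
\end{lemma}
\begin{proof}
Let $u=u_1,\dots,u_n$ be these poor vertices, and let $v_i$ be a thread with ends $u_i,q$. Take a coloring $\phi$ of $G-v_1$ and a set $B\subseteq M(q)$ of $c+1$ colors. No color is usable for $v_1$, so Lemma~\ref{thread} gives a set $A_1$.

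For $\alpha\in A_1$, the $\alpha$-edge at $q$ leads to a vertex that sees every color of $B$. If $c=2$, this vertex is not a thread. Counting the frame edge $qu$ as well, we get $d(q)\ge|A_1|+1\ge\kappa-d(u)-1$. If $c=0$, at most $d(q)$ threads at $q$ have the color of $B$ on their other edge. Hence $2d(q)\ge|A_1|\ge268$.

Fix $i\ge2$ and restrict $\phi$ to $G-v_1-v_i$. We claim that some color of $B$ is usable for $v_i$. Otherwise Lemma~\ref{thread} gives a set $A_i$ for $u_i$. The set $A_1\cap A_i$ has at least $\kappa-50$ colors if $c=2$, and at least $\kappa-184$ colors if $c=0$. For $\alpha\in A_1\cap A_i$ and $\beta\in B$, both $u_1$ and $u_i$ lie on the maximal $(\alpha,\beta)$-path of $\phi$ starting at $q$. The path leaves the earlier of them along an $\alpha$-edge, which is not a frame edge. So some thread at $u_1$ or $u_i$ has near color $\alpha$ and far color $\beta$. For fixed $\alpha$ this holds for at most two colors $\beta$, a contradiction if $c=2$. For fixed $\beta$ it holds for at most $46$ colors $\alpha$, a contradiction if $c=0$.

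Thus $G-v_1$ has a coloring that agrees with $\phi$ on all frame edges and in which $q$ misses $\phi(qv_i)$. Apply Lemma~\ref{thread} to it, with a set of $c+1$ colors containing $\phi(qv_i)$. It follows that each of the $n+c$ colors in $B\cup\{\phi(qv_2),\dots,\phi(qv_n)\}$ is on a frame edge from $u$ to a major vertex other than $q$. Since $q$ is also major, $s(u)\ge n+c+1$.
\end{proof}

By Lemma~\ref{partners}, no thread has two poor ends, so $H$ has at least three vertices. As $G$ is $2$-connected, so is $H$. We fix a plane embedding of $H$. All faces below are faces of $H$, and they are bounded by cycles.

\subsection{Local structure on small vertices with at most one big neighbor}

A small vertex $v$ is \emph{loose at} a neighbor $p$ if no vertex of $N(v)\setminus\{p\}$ is big and
\[
\sum_{u\in N(v)\setminus\{p\}}(d(u)-1)\le44 .
\]
Given a coloring and $a\in M(p)$, define for $u\neq p$ the \emph{list}
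\[
L_a(u)=\{g\in M(u)\setminus\{a\}: (p,a)\text{ is not linked to }(u,g)\}.
\]

\begin{lemma}\label{extend}
Let $v$ be loose at $p$. Consider a coloring of a subgraph of $G-v$, and let $a\in M(p)$. If $L_a(u)\ne\emptyset$ for all $u\in N(v)\setminus\{p\}$, then the coloring extends to all edges at $v$ with $vp$ colored $a$. Given a color $e\neq a$, the extension can avoid $e$ at $v$ unless one of these lists is $\{e\}$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of colors other than $a,e$ that are missing at every $u\in N(v)\setminus\{p\}$. Then $|Z|\ge\kappa-46\ge8$, and each color of $Z$ is absent from at most one of the lists. Choose $u_0$ minimizing $|L_a(u_0)\cap Z|$. Every other list contains at least $|Z|/2\ge4$ colors of $Z$.

Color $vu_0$ from its list, avoiding $e$ if possible. Color each of the at most three remaining edges $vu$ from $L_a(u)\cap Z$, keeping the colors at $v$ distinct. No resulting pair is linked to $(p,a)$. Of any two other pairs, one has its color in $Z$, so they are not linked either.
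\end{proof}

\begin{lemma}\label{loose}
Let $v$ be loose at $p$, and let $w\in N(v)\setminus\{p\}$. Let $\ell$ be the number of vertices that are loose at $p$, and let $\tau$ be the number of threads at $p$.
\begin{enumerate}[label=(\alph*)]
\item If $c=2$, then $d(p)\ge\kappa-d(w)+2$ and $\ell+\tau\le d(v)+d(w)-5$.
\item If $c=0$, then $d(p)\ge169$ and $\ell\le d(v)+d(w)-3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Color $G-vw$. Let $a$ be the color of $vp$, and let $\phi$ be the restriction to $G-v$. For $u\in N(v)\setminus\{p,w\}$, the erased color of $vu$ belongs to $L_a(u)$. So $L_a(w)=\emptyset$ by Lemma~\ref{extend}. It follows that $w$ sees $a$ and
\begin{equation}\label{trap}
(p,a)\text{ is linked to }(w,g)\text{ for every }g\in M(w).
\end{equation}
In particular $M(p)\subseteq\U(w)$. The $a$-edge at $w$ leads to a vertex other than $p$ that sees all of $M(w)$, and this vertex is big. Hence $w$ is not loose at $p$. As $w$ was arbitrary, no neighbor of $v$ is loose at $p$.

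Suppose that $x$ is a thread at $p$ with $g=\phi(px)\in M(w)$. By \eqref{trap}, the other edge of $x$ has color $a$. If $c=0$, there are at most $d(p)$ such threads, so $2d(p)\ge|M(w)|\ge338$.

If $c=2$, recolor $px$ with a color of $M(p)\setminus\{a\}$. This creates no bichromatic cycle, since $p$ misses $a$. Now $g\in L_a(w)$. The other links in \eqref{trap} remain, so for $u\in N(v)\setminus\{p,w\}$ the list $L_a(u)$ contains $(M(u)\cap M(w))\setminus\{g\}$. This set has at least $\kappa-45$ colors, so Lemma~\ref{extend} colors $G$, a contradiction. Thus, for $c=2$, every color of $M(w)$ is on a frame edge at $p$. Counting $pv$ as well, we get $d(p)\ge\kappa-d(w)+2$.

\begin{claim}\label{twin}
Let $x\ne v$ be loose at $p$, and suppose that $b=\phi(px)\in M(w)$. Then $x$ is joined by an $a$-edge to a vertex of $N(v)\setminus\{p,w\}$.
\end{claim}
\begin{proof}
Recall that $x\notin N(v)$. By \eqref{trap}, $x$ has an $a$-edge $xx'$. Here $x'\ne p$, and $x'\ne w$ because $x$ is not big. Let $\phi^-$ be the restriction of $\phi$ to $G-v-x$. The paths given by \eqref{trap} avoid $x$, except possibly when $g$ is one of the at most five colors that $x$ sees in $\phi$. Two vertices of degree at most $23$, each with an uncolored edge, have at least $\kappa-44\ge10$ missing colors in common. This yields:
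\begin{itemize}
\item[$(\ast)$] In $\phi^-$, and in each extension of $\phi^-$ to $x$ in which $p$ misses $a$, we have $L_a(u)\ne\emptyset$ for every small or medium vertex $u\notin\{p,w\}$ with an uncolored edge.
\end{itemize}

In $\phi^-$ we have $\phi(xu)\in L_b(u)$ for each $u\in N(x)\setminus\{p\}$. Suppose that none of these lists is $\{a\}$. By Lemma~\ref{extend}, we can color the edges at $x$ so that $px$ has color $b$ and $x$ misses $a$. The $(a,b)$-path from $p$ now stops at $x$, so $b\in L_a(w)$. Then $(\ast)$ and Lemma~\ref{extend} color $G$, a contradiction. Hence one of the lists is $\{a\}$, and it must be $L_b(x')$. That is, in $\phi^-$,
\begin{equation}\label{trap2}
(p,b)\text{ is linked to }(x',g)\text{ for every }g\in M(x')\setminus\{a,b\}.
\end{equation}

In $\phi^-$ we also have $b\in L_a(w)$, since $p$ misses $b$. By $(\ast)$ and Lemma~\ref{extend}, we can extend $\phi^-$ to $x$ with $px$ colored $a$. In the new coloring $p$ misses $b$, and \eqref{trap2} still holds. For each $u\in N(v)\setminus\{p,x'\}$, the list $L_b(u)$ therefore contains $(M(u)\cap M(x'))\setminus\{a,b\}$, which has at least $\kappa-47$ colors. If $x'\notin N(v)$, then Lemma~\ref{extend} colors $G$. So $x'\in N(v)$.
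\end{proof}

Each vertex has at most one $a$-edge, so Claim~\ref{twin} applies to at most $d(v)-2$ vertices $x$. Every other vertex $x\ne v$ loose at $p$ has $\phi(px)\in\U(w)\setminus M(p)$. When $c=2$, so does every thread $x$ at $p$. This set has at most $(d(w)-1)-(c+1)$ colors. Counting $v$ as well gives the total $d(v)+d(w)-c-3$.
\end{proof}

\subsection{Local structure on small vertices with two big neighbors}

An edge $vw$ with two small ends is a \emph{rung} if its two faces are triangles $vwp$ and $vwq$ with $p,q$ big. We call $p,q$ its \emph{apexes}. The end $v$ is \emph{lean} on this rung if no vertex of $N(v)\setminus\{w,p,q\}$ is big and the degrees of these vertices sum to at most $23$. Otherwise $v$ is \emph{rich} on it.

A \emph{joint} is a $4$-vertex lying on two rungs. These two rungs have the same apexes, and the joint is lean on both. Any other vertex on two rungs is a $5$-vertex with three big neighbors, so it is rich on both. No vertex lies on three rungs. A rung is \emph{bad} if
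\begin{enumerate}[label=(\roman*)]
\item one end is a $3$-vertex and the other is lean, or
\item both ends are joints.
\end{enumerate}
Both ends of a bad rung are lean. A rung $vw$ with apexes $p,q$ is \emph{crossed} in a coloring $\phi$ if $\phi(vp)=\phi(wq)$ or $\phi(vq)=\phi(wp)$. The two equalities cannot both hold, as the cycle $vpwq$ would be bichromatic.

\begin{lemma}\label{cross}
Let $vw$ be a rung with apexes $p,q$ and two lean ends. Consider a coloring in which $vw$ is uncolored and $vp,vq,wp,wq$ are colored. Let $C$ be the set of colors missing at every vertex of $(N(v)\cup N(w))\setminus\{p,q\}$. Then $|C|\ge\kappa-50>0$, and $|C|\ge\kappa-27$ if the rung is bad. If coloring $vw$ with $b\in C$ creates a bichromatic cycle, then the rung is crossed and the cycle passes through $p$ and $q$.
\end{lemma}
\begin{proof}
The four edges to the apexes exclude at most four colors. The other neighbors of $v$ and $w$ exclude at most $46$ colors, and at most $23$ if the rung is bad. On a bichromatic cycle through $vw$, the two vertices next to this edge are distinct and see $b$. So they are $p$ and $q$.
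\end{proof}

\begin{lemma}\label{rung2}
Let $c=2$. There is no bad rung of type (i). If $vw$ is a bad rung of type (ii), and $vv'$ and $ww'$ are the other rungs at its ends, then $v'$ is rich on $vv'$ or $w'$ is rich on $ww'$.
\end{lemma}
\begin{proof}
Let $vw$ be a bad rung, and let $\phi$ be a coloring of $G-vw$. By Lemma~\ref{cross}, the rung is crossed in every such coloring. Name the apexes so that $\phi(vp)=\phi(wq)=a$, and put $h=\phi(vq)$ and $r=\phi(wp)$. Then $h\ne r$.

\medskip\noindent{\bf Case 1.} $v$ is a $3$-vertex.

Recoloring $vp$ with $b\in M(p)\setminus\{h\}$ would leave the rung uncrossed, so it must create a bichromatic cycle. Hence there is an $(h,b)$-path from $v$ through $q$ to $p$. Such a color $b$ exists, so $p$ sees $h$. Thus the path exists for every $b\in M(p)$, and $M(p)\cap M(q)=\emptyset$.

The set $M(p)\cup M(q)$ has at least four colors and contains neither $a$ nor $h$. Since $w$ sees at most three colors besides $a$, some $b\in M(p)\cup M(q)$ is missing at both $v$ and $w$. Color $vw$ with $b$. An $(a,b)$-cycle through $vw$ would pass through both $p$ and $q$, which is impossible. An $(h,b)$-cycle would pass through $q$, so $b\in M(p)$. But then the maximal $(h,b)$-path of $\phi$ starting at $v$ ends at $p$, not at $w$. So $G$ is colored, a contradiction.

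\medskip\noindent{\bf Case 2.} $v$ and $w$ are joints, and $v'$ and $w'$ are lean on $vv'$ and $ww'$.

If $v'=w'$, then the only neighbors of $p$ in $H$ are $v,w,v'$. This is impossible, because a big vertex of degree $3$ is an end of a thread and so has a big neighbor. Hence $v'\ne w'$.

Suppose that both $vv'$ and $ww'$ are crossed. Then $\phi(v'p)=h$ and $\phi(w'q)=r$. Uncolor these two rungs, exchange the colors of $vp$ and $wp$, and exchange those of $vq$ and $wq$. This merely interchanges the roles of $v$ and $w$, so the result is a coloring. In it $vw$ is crossed, while $vv'$ and $ww'$ are not.

We may therefore assume that at most one of $vv',ww'$ is crossed. Uncolor those that are not crossed. Rename the vertices so that $ww'$ is uncrossed and $\phi(vp)=\phi(wq)$. Both colors at $w$ are seen by $p$. If $vv'$ is crossed, then $\phi(vq)=\phi(v'p)$ is seen by $p$; otherwise $vv'$ is uncolored. In either case at most one color of $M(p)$ appears at $v$ or $w$. Color $vw$ with another color $b\in M(p)$. A bichromatic cycle through $vw$ would contain $wp$, or else $wq$ and hence $vp$. This is impossible, since $p$ misses $b$. Finally, Lemma~\ref{cross} colors the uncrossed rungs one at a time, a contradiction.
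\end{proof}

\begin{lemma}\label{rung0}
Let $c=0$, and let $p$ be an apex of a bad rung. Suppose that $p$ has $n$ small neighbors and $k$ other neighbors in $H$. Then $k\ge101$ and $n\le2k+58$.
\end{lemma}
\begin{proof}
Let $vw$ be the rung and $q$ its other apex. Take a coloring $\phi$ of $G-vw$, and let $C$ be as in Lemma~\ref{cross}. Name the ends so that $\phi(vp)=\phi(wq)=a$. For every $b\in C$ there is an $(a,b)$-path from $v$ to $w$ beginning with $vp$. Let $X$ be the set of small vertices and threads $x\in N(p)$ with $\phi(px)\in C$. Every vertex of $X$ sees $a$, and
\begin{equation}\label{Xsize}
\kappa-27\le|C|\le|X|+k,\qquad n\le|X|+27 .
\end{equation}

Let $x,x'\in X$ be distinct, with $b=\phi(px)$ and $b'=\phi(px')$. Suppose that exchanging these two colors yields a coloring. The set $C$ does not change. The part of the old $(a,b)$-path from $x$ to $w$ is now a maximal $(a,b)$-path, and it avoids $v$. By Lemma~\ref{cross}, we can color $vw$ with $b$, a contradiction.

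So every such exchange fails. Say that $x$ \emph{rejects} $b'$ if one of the following holds:
\begin{itemize}
\item $x$ sees $b'$;
\item $x$ misses $b'$, and for some $y\in N(p)\setminus\{x\}$ with $g=\phi(py)$, there is a $(g,b')$-path in $G-p$ that starts at $x$ with color $g$ and ends at $y$ with color $b'$.
\end{itemize}
A bichromatic cycle created by the exchange cannot contain both $px$ and $px'$, since $x$ no longer sees $b$. Hence $x$ rejects $b'$ or $x'$ rejects $b$. There are thus at least $\binom{|X|}{2}$ rejections.

In the second kind of rejection, $x$ and $y$ are the ends of a maximal $(g,b')$-path of $G-p$. So $y$ and $b'$ determine $x$. The rejections for which $y$ is medium or big therefore number at most $k|X|$. Also $g\ne a$, because $v$ misses $b'$. Each $x\in X$ sees at most three colors $g$ other than $a$ and $\phi(px)$. Each such $g$ accounts for at most one rejection of the first kind, and for at most four in which $y$ is small or a thread. Consequently
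\[
\binom{|X|}{2}\le k|X|+15|X|,\qquad\text{so}\qquad |X|\le2k+31 .
\]
Now \eqref{Xsize} gives $3k\ge\kappa-58\ge302$ and $n\le2k+58$.
\end{proof}

\section{The main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Give each vertex $x$ of $H$ the charge $d(x)-6$, and give each face $F$ of length $|F|$ the charge $2|F|-6$. By Euler's formula, the total charge is $-12$. We redistribute it and show that the total is nonnegative.

For an edge $ux$ of $H$, the two \emph{flanks} of $x$ at $u$ are the neighbors of $u$ immediately before and after $x$ in the embedding. Let $t(u,x)\in\{0,1,2\}$ count the flanks that are not small. A big vertex $u$ has \emph{type II} if $d(u)\le23$ and $s(u)>d(u)/4$, and \emph{type I} otherwise. Put
\[
\rho(u)=\tfrac34\ \text{ for type I},\qquad \rho(u)=\tfrac12\ \text{ for type II},\qquad \rho(u)=1-\tfrac{6}{d(u)}\ \text{ for medium }u.
\]
Thus $\rho(u)\ge\frac12$ for every major vertex $u$. A \emph{tip} is a $3$-vertex that lies on a bad rung and whose three faces are triangles.

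\bigskip\noindent{\bf Discharging Rules:}
\begin{enumerate}[label=(R\arabic*)]
\item A $4^+$-face gives $1$ to each incident small vertex that has a non-small neighbor along the face.
\item A vertex $u$ that is medium or of type I gives $\rho(u)\bigl(1+\frac12t(u,x)\bigr)$ to each small neighbor $x$.
\item A vertex $u$ of type II gives $\frac32$ to each small neighbor that has a medium flank of degree at most $11$ at $u$. It gives $1$ to every other small neighbor.
\item A poor vertex $u$ takes $\min\{6-s(u),\,6-d(u)/4\}$ from one vertex joined to it by a thread.
\item If $c=0$ and $x$ is an end of a bad rung, then each apex of that rung raises the amount it gives to $x$. The new amount is $\frac32$ if $x$ is a tip. Otherwise it is the larger of $1$ and the old amount.
\item A small vertex is \emph{needy} if it has at most one big neighbor and its charge after (R1)--(R3) is negative. A needy vertex takes its deficit from one vertex at which it is loose.
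\end{enumerate}

Every non-small vertex $u$ gives at least $\rho(u)(1+\frac12t(u,v))$ to each small neighbor $v$. Suppose that two non-small neighbors $u,u'$ are consecutive around $v$. The face between them is either a triangle, making each a flank of $v$ at the other, or a $4^+$-face that gives $1$ to $v$. Hence $v$ receives at least
\begin{equation}\label{income}
\sum_{u}\rho(u)+\sum_{\{u,u'\}}\frac{\rho(u)+\rho(u')}{2},
\end{equation}
where the sums run over the non-small neighbors of $v$ and over the consecutive pairs of them. The next claim shows that (R6) is well defined.

\begin{claim}
Every needy vertex $v$ is loose at some neighbor.
\end{claim}
\begin{proof}
Let $p$ be the big neighbor of $v$ if there is one, and a neighbor of largest degree otherwise. Suppose that $\sum_{u\in N(v)\setminus\{p\}}(d(u)-1)>44$. Then $d(v)\ne3$. If $d(v)=4$, at least two vertices in this sum are major, and so is $p$. By \eqref{income}, $v$ then receives at least $2$. If $d(v)=5$, at least one vertex in the sum is major, and so is $p$. Then $v$ receives at least $1$. In neither case is $v$ needy.
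\end{proof}

By Lemmas~\ref{partners}, \ref{loose} and~\ref{rung0}, every vertex that pays under (R4), (R5) or (R6) has degree at least $30$ in $H$. In particular it has type I.

\bigskip\noindent{\em Computing the final charge of faces.}

\medskip
A triangle keeps the charge $0$. A face $F$ of length $4$, $5$, or at least $6$ gives away at most $2$, $4$, or $|F|$, respectively. In each case this is at most $2|F|-6$.

\bigskip\noindent{\em Computing the final charge of vertices.}

\paragraph{Let $v$ be a small vertex on no rung.}
If $v$ has at most one big neighbor, its final charge is nonnegative by (R6). So let $p,q$ be big neighbors of $v$. Each gives $v$ at least $\frac34$, and at least $1$ if $v$ has a non-small flank there. Every $4^+$-face incident with $vp$ or $vq$ gives $1$ to $v$. If $d(v)=5$, then $v$ receives more than enough.

Let $d(v)=4$. If a face pays $v$, then $v$ receives at least $\frac52$. Otherwise all faces at $vp$ and $vq$ are triangles. Since $v$ is on no rung, either $p,q$ are consecutive around $v$, or one of its other two neighbors is not small. In both cases $p$ and $q$ each give at least $1$.

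Let $d(v)=3$, with third neighbor $w$. If $v$ lies on two or more $4^+$-faces, it receives at least $\frac72$. Suppose that it lies on exactly one. Then either $pvq$ is a face, or both faces at $vw$ are triangles and $w$ is not small. So $v$ receives at least $1$ from each of $p$, $q$ and the $4^+$-face. Finally, suppose that all three faces are triangles, so that $w$ is not small. If $w$ is major, each of $p,q,w$ gives at least $1$. If not, each of $p,q$ gives $\frac32$.

\paragraph{Let $v$ be a small vertex on a rung.}
We treat these vertices together. Divide the charge of $v$ equally among the rungs containing it, and call each part a \emph{share}. The \emph{weight} of a rung is the sum of its two shares. It suffices to show that the weights have a nonnegative sum.

For a big vertex $p$, put $\sigma_p=\frac18$ if $p$ has type I, and $\sigma_p=0$ otherwise. Then $p$ gives each small neighbor at least $1-2\sigma_p$, and at least $1+\sigma_p$ if that neighbor has a non-small flank at $p$. Consider a rung at $v$ with apexes $p,q$, and put $\sigma=\sigma_p+\sigma_q\le\frac14$.

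\begin{enumerate}[label=(\arabic*)]
\item \emph{If $v$ is a $3$-vertex, its share is at least $\sigma-1$.} It receives at least $2+\sigma$ if $pvq$ is a face, and at least $\frac52$ otherwise.
\item \emph{If $v$ is a joint, its share is at least $-\sigma$.} It receives at least $2-2\sigma$ and lies on two rungs.
\item \emph{Any other lean end $v$ has share at least $\sigma$.} Here $v$ lies on only one rung. If $d(v)=5$ or a face pays $v$, its charge is at least $\frac12$. Otherwise $d(v)=4$, all four faces are triangles, and the fourth neighbor is not small. Then $v$ receives at least $2+\sigma$.
\item \emph{A rich end $v$ has share at least $1-\sigma$.} If $d(v)=4$, then $v$ lies on one rung and has three big neighbors. Either a face pays $v$, or each big neighbor gives at least $1$, so $v$ receives at least $3$. If $v$ is a $5$-vertex on one rung, it has a third major neighbor and receives at least $\frac32+\frac12=2$. If $v$ is a $5$-vertex on two rungs, let $p$ be their common apex. The other two big neighbors and the face between them give at least $2$ in total. So the charge of $v$ is at least $2-2\sigma_p$, and each share is at least $1-\sigma_p\ge1-\sigma$.
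\end{enumerate}
By (1)--(4), every rung that is not bad has nonnegative weight.

Let $c=2$. By Lemma~\ref{rung2}, a bad rung has two joints as ends, so its weight is at least $-2\sigma$. By the same lemma, it meets a rung with the same apexes and a rich end. That rung has weight at least $1-2\sigma\ge2\sigma$. It meets only one bad rung, since only one of its ends is a joint. So the sum of all weights is nonnegative.

Let $c=0$, and let $v$ be an end of a bad rung. By (R5), $v$ receives at least $2$ from the apexes, and it receives $3$ if it is a tip. If $v$ is a $3$-vertex but not a tip, it also receives $1$ from a face. So the final charge of $v$ is nonnegative, and every rung has nonnegative weight.

\paragraph{Let $u$ be a medium vertex.}
Each neighbor of $u$ occurs twice as a flank at $u$. Thus (R2) costs $u$ at most $\rho(u)d(u)=d(u)-6$.

\paragraph{Let $u$ be a big vertex with $d(u)\le23$.}
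If $u$ has type I, it pays at most $\frac34d(u)$. If $u$ has type II, it pays $1$ for each small neighbor and at most $1$ more for each medium neighbor of degree at most $11$. This is at most $d(u)-s(u)$. By the definition of the types, $u$ pays at most the smaller of these two bounds. So its charge is at least $-\min\{6-s(u),\,6-d(u)/4\}$. This is nonnegative unless $u$ is poor, in which case (R4) makes up the deficit.

\paragraph{Let $p$ be a vertex with $d(p)\ge24$.}
After (R2), the charge of $p$ is at least $d(p)/4-6\ge0$. If $p$ is joined by threads to $n$ poor vertices, then by Lemma~\ref{partners} it pays each of them at most $5-c-n$. So (R4) costs $p$ at most $2$ if $c=2$, and at most $6$ if $c=0$.

Suppose that $p$ pays under (R6). Among the needy vertices it pays, let $v$ have the largest deficit $\varepsilon$. Let $w$ have the smallest degree $\delta$ in $N(v)\setminus\{p\}$. Since $p$ gives $v$ at least $\frac34$, we have $\varepsilon\le\frac{21}{4}-d(v)$. If $\delta\ge6$, then \eqref{income} gives
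\[
\varepsilon\le 6-d(v)-\tfrac32-2\bigl(d(v)-1\bigr)\bigl(1-\tfrac6\delta\bigr).
\]
As $\varepsilon>0$, only the cases in the following table can occur. Here $m=d(v)+\delta-5$. The entries in the columns for $\varepsilon$, $m$ and the maximum are upper bounds, and those in the last column are lower bounds.
\[
\begin{array}{cc|cc|c|c}
d(v)&\delta&\varepsilon&m&\max\{\varepsilon m,\ \varepsilon(m-1)+2\}&(32-\delta)/4\\ \hline
3&\le5&9/4&3&27/4&27/4\\
4&\le5&5/4&4&23/4&27/4\\
5&\le5&1/4&5&3&27/4\\
3&6&3/2&4&13/2&13/2\\
4&6&1/2&5&4&13/2\\
3&7&13/14&5&40/7&25/4\\
3&8&1/2&6&9/2&6\\
3&9&1/6&7&3&23/4
\end{array}
\]

\medskip\noindent{\bf Case 1.} $c=2$.

Suppose that $p$ pays under (R6). By Lemma~\ref{loose}, it pays at most $m$ needy vertices, and at most $m-1$ if it also pays under (R4). The same lemma gives $d(p)\ge56-\delta$, so $d(p)/4-6\ge(32-\delta)/4$. The last two columns of the table show that the final charge of $p$ is nonnegative.

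Suppose that $p$ pays under (R4) but not under (R6). Let $u$ be a poor vertex that it pays. By Lemma~\ref{partners}, $d(p)/4-6\ge(29-d(u))/4$. Also, $p$ pays at most one other poor vertex, and that payment is at most $1$. So $p$ pays at most $(24-d(u))/4+1=(28-d(u))/4$, which it can afford.

\medskip\noindent{\bf Case 2.} $c=0$.

By Lemma~\ref{loose} and the table, (R6) costs $p$ at most $\varepsilon(m+2)\le\frac{45}{4}$. So (R4) and (R6) together cost at most $\frac{69}{4}$. If $p$ pays under either rule, then $d(p)\ge134$, and so $d(p)/4-6>\frac{69}4$. This suffices unless $p$ pays under (R5).

So let $p$ be an apex of a bad rung, and let $n,k$ be as in Lemma~\ref{rung0}. The small neighbors of $p$ form at most $k$ \emph{runs}, that is, maximal sequences of consecutive small neighbors. We claim that (R2) and (R5) together give a run of length $L$ at most
\[
L+\tfrac13+\tfrac L6 .
\]
For $L=1$ the amount is $\frac32$, as claimed. For $L\ge2$, each internal vertex of the run receives at most $1$ from $p$. Each end of the run receives $\frac98$, unless it is a tip whose rung has apex $p$, in which case it receives $\frac32$. The total is at most $L+1$, which proves the claim for $L\ge4$.

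Let $L\in\{2,3\}$, and suppose that both ends of the run are such tips. Then they lie on the same rung, or their rungs meet in a lean vertex, which must be a joint. In either case the two tips have the same second apex $q$. The triangles at these tips and rungs then surround $p$, so $d(p)\le4$, a contradiction. Hence the run receives at most $L+\frac58$, and the claim follows.

Summing over the runs and using Lemma~\ref{rung0}, we find that after (R2) and (R5) the charge of $p$ is at least
\[
n+k-6-\Bigl(n+\frac k3+\frac n6\Bigr)\ \ge\ \frac{k-47}{3}\ \ge\ 18\ >\ \frac{69}{4}.
\]
So the final charge of $p$ is nonnegative.

\medskip
The total final charge is therefore nonnegative, although it equals $-12$. This contradiction proves the theorem.
\end{proof}

\end{document}
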